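\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\X{\mathcal{X}}
\def\Z{\mathbb{Z}}

\begin{document}
\title{\bf Viterbi alignments for hidden Markov models\\ with arbitrary emission distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adjusted Viterbi training is based on the limits of the empirical measures produced by the Viterbi alignment. Lember and Koloydenko proved that these limits exist under a dominance condition and a cluster condition. We show that, for arbitrary emission distributions, the limits exist for every transition matrix outside finitely many algebraic hypersurfaces. With no condition at all, the alignment follows at most $K$ disjoint bi-infinite paths, where $K$ is the number of states. We also give a necessary and sufficient condition for strong barriers. For distinct emission distributions it holds for almost every transition matrix, and for distinct analytic densities it holds for every irreducible aperiodic one. A three-state example shows that exceptional matrices do occur.
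\end{abstract}

\section{Introduction}

Let $Y$ be an irreducible aperiodic Markov chain on $S=\{1,\ldots,K\}$ with transition matrix $\mathbb{P}=(p_{ij})$. In state $l$ it emits an observation with distribution $P_l$ and density $f_l$. The {\em Viterbi alignment} of $n$ observations is their most likely sequence of hidden states. Viterbi training re-estimates $P_l$ from the empirical measure $\hat P^n_l$ of the observations aligned with $l$. The {\em adjusted Viterbi training} of Lember and Koloydenko \cite{LK07,LK08} corrects the bias of this step. The correction is computed from measures $Q_l$ such that
\begin{equation}\label{conv}
\hat P^n_l\Rightarrow Q_l\quad\text{a.s.}
\end{equation}
One new observation can change the whole alignment, so the existence of $Q_l$ needs a proof.

The main theorem of \cite{LK07} (see also \cite{LK10}) establishes \eqref{conv} by means of {\em barriers}, which are blocks of observations that force the alignment through a given state. Caliebe and R\"osler \cite{CR} had constructed infinite alignments earlier under more restrictive assumptions. The weakest explicit hypotheses known to us for general $K$ are those of Lember and Sova \cite{LS20,LS21}, who relaxed the cluster condition of \cite{LK07} and obtained strong barriers. With $p^*_l=\max_jp_{jl}$, they are:
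\begin{description}
\item[(H1)] For every $l\in S$, $\;P_l\{x:\ p_l^*f_l(x)>\max_{i\ne l}p^*_if_i(x)\}>0$.
\item[(H2)] There is $C\subset S$ such that $(p_{ij})_{i,j\in C}$ is primitive and, with positive probability, $\{i:f_i(X_1)>0\}=C$.
\end{description}
Condition (H2) is mild and holds for every positive $\mathbb{P}$. The dominance condition (H1) is a real restriction: it fails on an open set of transition matrices as soon as one ratio $f_l/f_i$ is bounded. For $K=2$ it is not needed, since positive transitions and $P_1\ne P_2$ suffice \cite{KL08}.

One would like \eqref{conv} to hold for every model, or at least whenever the emission distributions are distinct. This is false already for $K=3$ and positive $\mathbb{P}$ (Example \ref{ex1}). We prove that it is true for almost every $\mathbb{P}$, and we describe what happens otherwise.
\begin{enumerate}
\item For {\em arbitrary} emission distributions, \eqref{conv} holds for all $\mathbb{P}$ outside finitely many algebraic hypersurfaces. This follows from a sufficient condition that is weaker than (H1) and (H2) (Theorem \ref{main}, Corollary \ref{cor}).
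\item Strong barriers exist if and only if two conditions on finite blocks of observations hold (Theorem \ref{barrier}). If the emission distributions are distinct, these conditions hold on an open set of matrices of full measure. If the likelihood ratios have no atoms, (H1) can simply be dropped.
\item For {\em every} model there are $d\le K$ disjoint bi-infinite paths which the alignment follows at all but $O(\log n)$ times. Its empirical measure approaches the convex hull of at most $K$ explicit laws (Theorem \ref{general}).
\end{enumerate}

The argument starts from the third statement. Instead of a barrier, we find a block of observations that forces every optimal path through one of $d$ states, and such a block always exists. Between two such blocks the $d$ paths are permuted, and this gives a regenerative structure. It remains to show that the $d$ paths have the same statistics. For a generic $\mathbb{P}$, a suitable periodic sequence of observations has a unique best cycle of states. Lengthening a periodic stretch shifts the phase of that cycle. By choosing these lengths we make an optimal path jump between paths with different statistics so often that it contradicts their optimality.

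Several ideas come from elsewhere. The use of barriers and regeneration follows \cite{LK07}. The number $d$ and the forcing block are modelled on the degree and the magic words of a factor code \cite{LM,AQ}. Condition (R) below is Kaijser's subrectangularity \cite{Ka}. Unique critical cycles were used to obtain loss of memory in max-plus matrix products by Mairesse \cite{Ma} and Merlet \cite{Me}, and we borrow from \cite{Me} the device of surrounding a block by long powers of another. The sufficiency half of Theorem \ref{barrier} is close to these works and to \cite[Theorem 3.1]{LS20}. Merlet also proves that loss of memory is generic among all max-plus matrices. That result does not cover hidden Markov models, whose matrices differ from each other only by row factors.

\section{The model and the alignment}

\subsection{The model}
Throughout, $K\ge2$, and $Y=(Y_t)_{t\in\Z}$ is stationary, irreducible and aperiodic with marginal law $\pi$. Given $Y$, the observations $X_t$ are independent with laws $P_{Y_t}$ on a separable metric space $\X$. The process $(X,Y)$ is ergodic.

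The alignment does not depend on the dominating measure, so we take $\lambda=P_1+\cdots+P_K$. Then $f(x)=(f_1(x),\ldots,f_K(x))$ is a probability vector. Let $\Sigma$ be the support of the image of $\lambda$ under $f$. After discarding a null set, $f(x)\in\Sigma$ for all $x$.

A {\em word} is a finite sequence of observations. Only the vectors $f(x)$ matter, so we also allow points of $\Sigma$ as letters, and closeness of words refers to $\Sigma^n$. A set of words of length $n$ is {\em non-null} if its $\lambda^n$-measure is positive. Every neighbourhood of a word in $\Sigma^n$ is non-null.

A {\em path over} the word $x=x_{1\ldots n}$ is a sequence $y\in S^{n+1}$. Its {\em weight} is
\[
W(y)=\prod_{t=1}^nf_{y_t}(x_t)\,p_{y_ty_{t+1}},
\]
and it is {\em admissible} if $W(y)>0$. Let $A(x)_{ij}$ be the largest weight of a path over $x$ from $i$ to $j$. Thus $A(xx')_{ij}=\max_kA(x)_{ik}A(x')_{kj}$.

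We use two simple facts. First, $\pi_{y_1}W(y)$ is the joint density of $(X_{1\ldots n},Y_{1\ldots n+1})$. Hence, if every word of a non-null set has an admissible path with some property, then with positive probability $X_{1\ldots n}$ is in the set and $Y_{1\ldots n+1}$ has the property. Second, by irreducibility, for any $i,j$ there is a non-null set of words $w$ with $A(w)_{ij}>0$. We say that these words {\em connect} $i$ to $j$.

\subsection{Alignments and geodesics}
Ties are broken in reverse lexicographic order: $y$ precedes $y'$ if $y_t<y'_t$ at the last $t$ where they differ. The word ``first'' always refers to this order. The alignment $v^n\in S^n$ is the first maximizer of the likelihood of $(X_{1\ldots n},y_{1\ldots n})$. It is what the Viterbi algorithm returns when each maximum selects the smallest index. We study
\[
\hat P_l^n(\cdot)=\frac{\sum_{t=1}^n I(X_t\in\cdot\,,\,v^n_t=l)}{\sum_{t=1}^n I(v^n_t=l)} .
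\]

A {\em geodesic} is an admissible path that is first among the paths of maximal weight with the same endpoints. A geodesic {\em on} $[s,t]$ is one over $X_{s\ldots t-1}$. Subpaths of geodesics are geodesics, and $v^n$ is a geodesic on $[1,n]$. In particular,
\begin{equation}\label{twice}
\text{two geodesics that agree at two times agree at all times in between.}
\end{equation}

\section{Barriers}

\subsection{Two conditions}
A {\em critical cycle} of a nonnegative matrix is a simple cycle of states whose entries have the largest geometric mean, provided this mean is positive. A loop is a cycle of length one.
\begin{description}
\item[(R)] There are nonempty $I,J\subset S$ and a non-null set of words $z$ such that $A(z)_{ij}>0$ exactly when $(i,j)\in I\times J$.
\item[(U$_s$)] There is a word $u$ over $\Sigma$ such that $A(u)$ has exactly one critical cycle, and this cycle has length $s$.
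\end{description}
We write (U) when (U$_s$) holds for some $s$. For fixed emission distributions, (R) depends only on the graph $G=\{(i,j):p_{ij}>0\}$. Let $\mathcal{M}_G$ be the set of stochastic matrices with graph $G$. It is a relatively open convex set, and we give it Lebesgue measure.

\subsection{Existence of barriers}
\begin{definition}
A word $x=x^-x^+$ with $A(x)\neq0$ is a {\em strong $l$-barrier} if every admissible path over $x$ of maximal weight for its endpoints is in state $l$ at the junction of $x^-$ and $x^+$.
\end{definition}
Such a word forces every most likely path through $l$, whatever is observed before and after it. So it is also a strong barrier in the sense of \cite{LK10,LS20}.

\begin{theorem}\label{barrier}
There is a non-null set of strong barriers if and only if {\rm(R)} and {\rm(U$_1$)} hold.
\end{theorem}

The next result shows how widely the two conditions hold.

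\begin{proposition}\label{verify}
\begin{enumerate}[(a)]
\item {\rm(H2)} implies {\rm(R)}. In particular, {\rm(R)} holds if $\mathbb{P}$ is positive, or if all the densities are positive on a common non-null set.
\item {\rm(H1)} implies {\rm(U$_1$)}.
\item If $\lambda\{f_i=\kappa f_j>0\}=0$ for all $i\ne j$ and all $\kappa>0$, then {\rm(U$_1$)} holds.
\item Fix arbitrary $P_1,\ldots,P_K$ and an irreducible aperiodic graph $G$. Then {\rm(U)} holds for all $\mathbb{P}\in\mathcal{M}_G$ outside finitely many algebraic hypersurfaces, each of measure zero.
\item If moreover $P_1,\ldots,P_K$ are pairwise distinct, then {\rm(U$_1$)} holds on an open subset of $\mathcal{M}_G$ of full measure.
\end{enumerate}
\end{proposition}
The proofs are in \S\ref{pf:barrier} and \S\ref{pf:verify}.

\subsection{Counterexamples}
Neither (R) nor (U) alone implies that the empirical measures converge. The example without an infinite alignment in \cite{LS20} has a reducible chain. In our first example all transitions are positive.

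\begin{example}\label{ex1}
Let $K=3$ and $\X=\{a,b\}$. State 1 emits $a$ and $b$ with equal probabilities, state 2 emits only $a$, and state 3 emits only $b$. Let
\[
\mathbb{P}=\begin{pmatrix}0.8&0.1&0.1\\0.1&0.4&0.5\\0.28&0.32&0.4\end{pmatrix},\qquad \pi=\frac{(100,46,55)}{201}.
\]
Condition (R) holds. At each time two states are possible: state 1 and one other. Let $\rho_t$ be the ratio of the largest likelihood of a path ending in the other state at time $t$ to that of a path ending in state 1. Then $\rho_1=0.92$ if $X_1=a$, and $\rho_1=1.1$ if $X_1=b$.

Suppose $\frac12\le\rho_t\le2$. Since $0.8>0.28\rho_t$ and $0.32\rho_t>0.1$, the best predecessor of state 1 is state 1, and the best predecessor of the other state is the other state. Hence $\rho_t$ is multiplied by $5/4$ when the observation changes from $a$ to $b$, by $4/5$ when it changes from $b$ to $a$, and is otherwise unchanged. By induction, $\rho_t\in\{0.88,0.92\}$ if $X_t=a$, and $\rho_t\in\{1.1,1.15\}$ if $X_t=b$.

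There are therefore no ties. If $X_n=a$, then $v^n=(1,\ldots,1)$. If $X_n=b$, then $v^n$ never visits state 1. Almost surely there is no infinite alignment, the frequency of state 1 keeps jumping between 0 and 1, and each $\hat P_l^n$ is undefined for infinitely many $n$. So the two-state theorem of \cite{KL08} does not extend to three states.
\end{example}

\begin{example}\label{ex2}
Let $\zeta_t$ be i.i.d.\ on $\{1,2,3\}$ with probabilities $\frac14,\frac14,\frac12$. Put $\theta_t=I(\zeta_t=3)$ and $g_t=\theta_t-\theta_{t-1}\bmod2$. The hidden state is $Y_t=(\zeta_t,g_t)$ and the observation is $X_t=(g_t,e_t)$. Here $e_t\in\{0,1\}$ equals 0 with probability $1,\frac12,\frac23$ when $\zeta_t=1,2,3$, respectively. The one-letter word $(0,0)$ gives (U$_1$), with the loop at the state $(3,0)$.

The observations determine $(\theta_t)$ up to the exchange $\theta\leftrightarrow1-\theta$. For $e_t=0,1$, the best likelihood factor at time $t$ is $\frac14,\frac18$ for a path with $\theta$-coordinate 0, and $\frac13,\frac16$ for a path with $\theta$-coordinate 1. The ratio is $3/4$ in both cases. So the alignment follows whichever of $\theta$ and $1-\theta$ has more ones up to time $n$. As $\theta$ is fair coin tossing, each case occurs infinitely often. The state $(3,0)$ has limiting frequency $1/4$ in both cases. The proportion of $e_t=0$ in its subsample tends to $2/3$ in the first case and to $3/4$ in the second. Hence \eqref{conv} fails.
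\end{example}

\section{Alignment process}
In this section nothing is assumed about the model until Theorem \ref{main}.

\subsection{Viterbi lines}
A {\em line} is a sequence in $S^\Z$ whose restriction to every finite interval is a geodesic.

\begin{lemma}\label{lines}
There is a constant $d$, $1\le d\le K$, such that almost surely there are exactly $d$ lines. No two of them are ever in the same state at the same time.
\end{lemma}

Let $D_t$ be the set of the $d$ states occupied by the lines at time $t$.

\begin{lemma}\label{local}
Almost surely, for all $s<t$, the restrictions of the lines to $[s,t]$ are a function of $D_s$, $D_t$ and $X_{s\ldots t-1}$. This function does not change under time shifts.
\end{lemma}

The next lemma supplies a substitute for barriers.

\begin{lemma}\label{cut}
There are $m\ge1$, a set $D\subset S$ with $|D|=d$, a sequence of states $q_{-m\ldots m}$, and a product set $B=B_{-m}\times\cdots\times B_m$ whose factors are cells of one finite partition of $\X$, such that
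\[
\P(X_{-m\ldots m}\in B,\ Y_{-m\ldots m}=q)>0,
\]
and whenever $X_{-m\ldots m}\in B$, every geodesic on $[-m,m]$ is in $D$ at time $0$.
\end{lemma}
The three lemmas are proved in \S\ref{pf:lines}.

\subsection{Regenerativity}\label{sec:reg}
Call $t$ {\em marked} if $X_{t-m\ldots t+m}\in B$ and $Y_{t-m\ldots t+m}=q$. At a marked time $D_t=D$. Let $\tau_0$ be the first marked time greater than $m$, and let $\tau_{k+1}$ be the first marked time greater than $\tau_k+2m$.

Let $L_t$ record $Y_t$ and the cell containing $X_t$. Then $L$ is a finite irreducible Markov chain, the $\tau_k+m$ are stopping times for it, and its values on $[\tau_k,\tau_k+m]$ are deterministic. Given $L$, the observations are independent and the law of $X_t$ depends only on $L_t$. By the strong Markov property, the segments $X_{\tau_k\ldots\tau_{k+1}-1}$, $k\ge0$, are i.i.d.\ and independent of $X_{1\ldots\tau_0-1}$. Their lengths have exponential tails.

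For $\varphi\in D$, let $\Gamma^\varphi$ be the line with $\Gamma^\varphi_{\tau_0}=\varphi$. By Lemma \ref{local}, the $k$th segment determines the lines on $[\tau_k,\tau_{k+1}]$, and hence a permutation of $D$. So $(\Gamma^\varphi_{\tau_k})_{k\ge0}$ is a Markov chain with a doubly stochastic transition matrix. The set $D$ splits into closed irreducible classes, each with a uniform stationary law. If $O$ is the class of $\varphi$, define a probability measure on $\X\times S$ by
\begin{equation}\label{nu}
\nu_\varphi(g)=\frac{1}{|O|\,\E(\tau_1-\tau_0)}\sum_{\psi\in O}\E\sum_{t=\tau_0}^{\tau_1-1}g(X_t,\Gamma^\psi_t).
\end{equation}
The returns of the chain to $\varphi$ cut $(X,\Gamma^\varphi)$ into i.i.d.\ pieces. The renewal reward theorem therefore gives
\begin{equation}\label{lln}
\frac1n\sum_{t=1}^ng(X_t,\Gamma^\varphi_t)\to\nu_\varphi(g)\quad\text{a.s., whenever }\E\max_l|g(X_1,l)|<\infty .
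\end{equation}
The same argument applies to the logarithms of the factors of $W$, which are nonpositive. So $n^{-1}\log W(\Gamma^\varphi_{1\ldots n})$ converges a.s.\ to a constant $\kappa_\varphi\in[-\infty,0]$. We call $\varphi$ {\em dominant} if $\kappa_\varphi$ is maximal.

Conditionally on a given time $t$ being marked, we can repeat the construction with $t$ in place of $\tau_0$. Thus the line through $\varphi$ at time $t$ also has the limit $\nu_\varphi$. Consequently, almost surely,
\begin{equation}\label{type}
\text{if one line visits $\varphi$ and $\psi$ at two marked times, then }\nu_\varphi=\nu_\psi .
\end{equation}

\subsection{Limit measures}
\begin{theorem}\label{general}
For every hidden Markov model with an irreducible aperiodic chain, there are disjoint, possibly empty, random intervals $J_{n,\varphi}\subset[1,n]$, $\varphi\in D$, such that the following hold almost surely.
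\begin{enumerate}[(i)]
\item The intervals cover all but $O(\log n)$ points of $[1,n]$, and $v^n=\Gamma^\varphi$ on $J_{n,\varphi}$.
\item $|J_{n,\varphi}|=o(n)$ unless $\varphi$ is dominant.
\item For each $g$ as in \eqref{lln},
\[
\frac1n\sum_{t=1}^ng(X_t,v^n_t)-\sum_{\varphi\in D}\frac{|J_{n,\varphi}|}{n}\,\nu_\varphi(g)\to0 .
\]
\item If $d=1$, then $V_t=\lim_nv^n_t$ exists for every $t$, and $(X,V)$ is regenerative with respect to $(\tau_k)$.
\end{enumerate}
\end{theorem}
The proof is in \S\ref{pf:general}. In particular, convergence can fail only if two dominant states have different laws $\nu_\varphi$. The main theorem, proved in \S\ref{pf:main}, excludes this.

\begin{theorem}\label{main}
Suppose {\rm(R)} and {\rm(U)} hold. Then all the $\nu_\varphi$ are equal to one measure $\nu$, and $n^{-1}\sum_{t\le n}g(X_t,v^n_t)\to\nu(g)$ a.s.\ for each $g$ as in \eqref{lln}. For every state $l$ with $\nu(\X\times\{l\})>0$, we have $\hat P^n_l\Rightarrow Q_l$ a.s., where
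\begin{equation}\label{Q}
Q_l(\cdot)=\frac{\sum_{\varphi\in D}\E\sum_{t=\tau_0}^{\tau_1-1}I(X_t\in\cdot\,,\,\Gamma^\varphi_t=l)}{\sum_{\varphi\in D}\E\sum_{t=\tau_0}^{\tau_1-1}I(\Gamma^\varphi_t=l)} .
\end{equation}
If {\rm(R)} and {\rm(U$_1$)} hold, then in addition $d=1$.
\end{theorem}
The remaining states have limiting frequency zero in the alignment. They are implicitly excluded in \cite{LK07} too, since the formula for $Q_l$ given there is \eqref{Q} with $d=1$ and needs a nonzero denominator. By Proposition \ref{verify}(a,b), the hypotheses of \cite{LK07} and of \cite[Corollary 4.1]{LS20} imply (R) and (U$_1$).

\begin{corollary}\label{cor}
\begin{enumerate}[(i)]
\item For arbitrary $P_1,\ldots,P_K$, the convergence in Theorem \ref{main} holds for every stochastic matrix outside finitely many algebraic hypersurfaces.
\item If $P_1,\ldots,P_K$ are pairwise distinct, then for every stochastic matrix outside a closed null set there are also strong barriers and a regenerative infinite alignment.
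\item Both statements hold within $\mathcal{M}_G$ for every graph $G$ satisfying {\rm(R)}.
\item If $P_1,\ldots,P_K$ are pairwise distinct and have real-analytic Lebesgue densities on a common connected open set of full probability, then all these conclusions hold for every irreducible aperiodic $\mathbb{P}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Proposition \ref{verify} with Theorems \ref{barrier}, \ref{general} and \ref{main}. For (i) and (ii), the matrices with a zero entry lie in finitely many hyperplanes. For (iv), the densities are positive almost everywhere, and $f_i=\kappa f_j$ on a non-null set would force $P_i=P_j$.
\end{proof}

Part (iv) covers, for example, Gaussian mixture, Student and von Mises emissions. For these families the measures $Q_l$ needed by adjusted Viterbi training thus exist at every parameter value with distinct emissions.

We leave one case open. If a prescribed pattern of zeros violates (R), there are no strong barriers, and Theorem \ref{general} still applies. We do not know whether failures such as Example \ref{ex2} are then confined to a null subset of $\mathcal{M}_G$.

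\section{Appendix}

\subsection{Scaling and long repetitions}
Let $A(u)$ have a unique critical cycle $c$, with geometric mean $\mu$. Then there are a positive vector $h$ and $\vartheta\in(0,1)$ such that
\begin{equation}\label{scale}
\frac{A(u)_{ij}h_j}{\mu h_i}=1\ \text{ on the edges of }c,\qquad \frac{A(u)_{ij}h_j}{\mu h_i}\le\vartheta\ \text{ otherwise.}
\end{equation}
This is the strict visualization scaling of \cite{SSB}. To construct it, increase all entries off $c$ slightly, so that $c$ remains the only critical cycle, and call the result $A'$. Let $h_i$ be the largest weight, for $A'/\mu$, of a nonempty walk from $i$ to a fixed state of $c$. Then $A'_{ij}h_j\le\mu h_i$, and multiplying these inequalities around $c$ forces equality on $c$.

The {\em scaled weight} of a path $y$ from $i$ to $j$ is $W(y)h_j/h_i$. It is multiplicative under concatenation. A path over $u^N$ {\em follows} $c$ if its states at the boundaries of the copies of $u$ move along $c$, with maximal weight in between.

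\begin{lemma}\label{flank}
Let $A(u)$ and $A(u')$ have unique critical cycles $c,c'$ and scalings $h,h'$. Let $\mathcal{P}$ be a set of paths over a word $w$ that contains an admissible path from a state of $c$ to a state of $c'$. Consider the paths $y$ over $u^Nwu'^N$ whose restriction to $w$ is in $\mathcal{P}$. For all large $N$, those that maximize $W(y)h'_{\rm end}/h_{\rm start}$ start on $c$ and end on $c'$. The same holds if one of the two flanks is omitted, together with all references to its cycle and scaling.
\end{lemma}
\begin{proof}
Divide all weights by $(\mu\mu')^N$. A path that follows $c$ and $c'$ in the flanks achieves a positive value independent of $N$. A path that avoids $c$ at all boundaries of the left flank has value $O(\vartheta^N)$. So for large $N$ a maximizer visits $c$ at such a boundary. If it did not start on $c$, then following $c$ up to the first visit would increase its value, by \eqref{scale}. The right flank is symmetric.
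\end{proof}

For fixed $N$, the conclusion of the lemma consists of strict inequalities. It therefore persists when the copies of $u$ and $u'$ are replaced by nearby words.

\subsection{Proof of Theorem \ref{barrier}}\label{pf:barrier}
Assume (R) and (U$_1$), and let the critical cycle of $A(u)$ be the loop at $l$. Take $z,z'$ as in (R). Let $w$ connect a state of $J$ to $l$, and let $w'$ connect $l$ to a state of $I$. Apply the one-sided form of Lemma \ref{flank} to the paths over $zw$ starting at $i\in I$, and to the paths over $w'z'$ ending at $k\in J$. For large $N$ and all $j\ne l$ we get
\[
A(zwu^N)_{il}\,h_l>A(zwu^N)_{ij}\,h_j,\qquad A(u^Nw'z')_{lk}/h_l>A(u^Nw'z')_{jk}/h_j .
\]
Every admissible path over $zwu^Nu^Nw'z'$ starts in $I$ and ends in $J$. Multiplying the inequalities shows that this word is a strong $l$-barrier. It remains one when the copies of $u$ are perturbed. The words $z,w,w',z'$ range over non-null sets, so by Fubini's theorem we obtain a non-null set of barriers for some $N$.

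Conversely, let $x=x^-x^+$ be a strong $l$-barrier. If $A(x)_{ij}>0$ and $A(x)_{i'j'}>0$, the two optimal paths meet at $l$, so $A(x)_{ij'}>0$. The positive entries thus form a rectangle. There are finitely many rectangles, so (R) holds.

Next, let $A(x)_{ij}>0$, let $w$ connect $j$ to $i$, and put $u=x^+wx^-$. Then $A(u)_{ll}>0$, so $A(u)$ has a critical cycle. A path that goes twice around a critical cycle has maximal weight for its endpoints. It visits each state of the cycle at the junction of a copy of $x$. So the cycle is the loop at $l$, and (U$_1$) holds. \qed

\subsection{Proof of Proposition \ref{verify}}\label{pf:verify}

\subsubsection{Parts (a), (b) and (c)}
(a) Suppose the $r$th power of $(p_{ij})_{i,j\in C}$ is positive. Any word of $r+1$ letters $x$ with $\{i:f_i(x)>0\}=C$ satisfies (R), with $I=C$ and with $J$ the set of successors of $C$.

(b) Following most probable predecessors, as in \cite{LK07}, we find a simple cycle $s_1,\ldots,s_k$ with $p_{s_{t-1}s_t}=p^*_{s_t}$ for all $t$ modulo $k$. Let $u=x_{1\ldots k}$, where $x_t$ is in the set given by (H1) for $l=s_t$. A closed path $y$ over a power of $u$ has weight at most $\prod_tp^*_{y_t}f_{y_t}(x_t)$. Unless $y$ repeats $s_1,\ldots,s_k$, this is strictly less than the weight of the path that does. So the loop at $s_1$ is the only critical cycle.

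(c) There is a non-null set of words $u$ for which $A(u)$ has a critical cycle. Choose one whose first letter $x$ has the following property, which holds for almost every $x$: each neighbourhood of $f(x)$ contains $f(x')$ for a non-null set of $x'$ with the same zero coordinates. By the hypothesis, we can choose such $x'$ so that the numbers $r_i=f_i(x')/f_i(x)$, for $f_i(x)>0$, are pairwise distinct and arbitrarily close to 1.

Every state on a critical cycle of $A(u^{K!})$ lies on a critical cycle of $A(u)$, whose length divides $K!$. So it carries a critical loop of $A(u^{K!})$. Now replace the first letter of $u^{K!}$ by $x'$. This multiplies each nonzero row $i$ by $r_i$. For $r_i$ close to 1, the new critical cycles are among the old ones. The only one that remains is the loop at the critical state with the largest $r_i$.

\subsubsection{Generic transition matrices}
A {\em circulation} is an integer vector $n=(n_e)_{e\in G}$ with equal inflow and outflow at each state. Write $p^n=\prod_ep_e^{n_e}$. We claim that for $n\neq0$ and $\xi>0$, the algebraic set $\{p^n=\xi\}$ is null in $\mathcal{M}_G$.

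The edges leaving states of out-degree one contain no cycle, because $G$ is irreducible and aperiodic. They form a forest, which supports no nonzero circulation. So $n_e\ne0$ for some edge $e$ in a row with at least two edges. Letting $p_e\to0$, with the other entries bounded below, shows that the analytic function $p^n$ is not constant. This proves the claim.

Fix a finite set $\Sigma_0\subset\Sigma$ such that every vector $(\sigma_i)_{\sigma\in\Sigma_0}$, $i\in S$, is nonzero. In case (e), choose it so that no two of these vectors are proportional. This is possible because $f_i=\kappa f_j$ a.e.\ implies $P_i=P_j$. Let $\Xi$ be the countable multiplicative group generated by the positive rationals and the nonzero coordinates of the points of $\Sigma_0$. Call $\mathbb{P}$ {\em generic} if $p^n\notin\Xi$ for every circulation $n\ne0$. Almost every $\mathbb{P}\in\mathcal{M}_G$ is generic.

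For a function $\rho:\Sigma_0\to\Xi$, put
\[
m_i=\max_{\sigma\in\Sigma_0}\frac{\sigma_i}{\rho(\sigma)},\qquad F_i=\{\sigma\in\Sigma_0:\sigma_i=m_i\rho(\sigma)\}.
\]
If two different simple cycles $\gamma,\gamma'$ are both critical for the matrix $(m_ip_{ij})$, then $p^n$ takes a prescribed value in $\Xi$ for the nonzero circulation $n=|\gamma'|1_\gamma-|\gamma|1_{\gamma'}$. So this matrix has a unique critical cycle for all generic $\mathbb{P}$. For a fixed $\rho$, it has one for all $\mathbb{P}$ outside finitely many null hypersurfaces.

\subsubsection{Part (d)}\label{pf:d}
Suppose $(m_ip_{ij})$ has the unique critical cycle $\gamma=(\gamma_t)_{t\in\Z_k}$, with geometric mean $M$. The set
\[
H=\{a\in\Z_k:\ F_{\gamma_t}\subset F_{\gamma_{t+a}}\text{ for all }t\}
\]
contains 0 and is closed under addition. So it is a subgroup, and its inclusions are equalities. Let $s=|H|$. Choose a word $u=u_0u_1\ldots$ over $\Sigma_0$ with $u_t\in F_{\gamma_t}$ and
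\begin{equation}\label{length}
|u|\equiv k/s\pmod k ,
\end{equation}
such that for each $t\in\Z_k$, every letter of $F_{\gamma_t}$ occurs at some position congruent to $t$.

Put $\mu=M^{|u|}\prod_t\rho(u_t)$. A closed path $y$ over $u^j$ has weight at most $\mu^j$. Equality holds exactly when $y$ runs along $\gamma$ and the letter at each time $t$ belongs to $F_{y_t}$. By the choice of $u$, this means that $y_t=\gamma_{t+a}$ for some $a\in H$. Such paths are closed when $j=s$. Hence the critical edges of $A(u)$ are $\gamma_a\to\gamma_{a+k/s}$, $a\in H$. They form a single cycle of length $s$, so (U$_s$) holds. Taking $\rho\equiv1$ proves (d). For later use, note that
\begin{equation}\label{mu}
\mu^k\in p^{|u|1_\gamma}\,\Xi .
\end{equation}

\subsubsection{Part (e)}
For a given word, (U$_1$) is an open condition on $\mathbb{P}$. So it suffices to prove it for generic $\mathbb{P}$. Let $\gamma$ be the cycle obtained from $\rho\equiv1$, and let $l=\gamma_0$. Define $\rho'(\sigma)=\sigma_l$ if $\sigma_l>0$, and $\rho'(\sigma)=\varepsilon$ otherwise, where $\varepsilon$ is a small positive rational. Let $\gamma'$ be the cycle obtained from $\rho'$.

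For $\rho'$ we have $F_l=\{\sigma:\sigma_l>0\}$. If $\varepsilon$ is small enough, $F_i=F_l$ forces $\sigma_i=0$ off this set and $\sigma_i=m_i\sigma_l$ on it. By the choice of $\Sigma_0$, it forces $i=l$. So if $\gamma'=\gamma$, the group $H$ for $\rho'$ is trivial and we are done.

Suppose $\gamma'\ne\gamma$, and let $k,k'$ be their lengths. Let $u,u'$ be the words from \S\ref{pf:d}, with critical cycles $c,c'$, means $\mu,\mu'$ and scalings $h,h'$. Let $s$ be the length of $c$. Choose words $w,w'$ over $\Sigma_0$ that connect $c$ to $c'$ and $c'$ to $c$, and put
\[
R_{ij}=A(u^Nwu'^N)_{ij}\,h'_j/h_i,\qquad R'_{ij}=A(u'^Nw'u^N)_{ij}\,h_j/h'_i .
\]
By Lemma \ref{flank}, for large $N$ the maximal entries of $R$ lie in $c\times c'$, and those of $R'$ lie in $c'\times c$.

We claim that {\em all maximal entries of $R$ lie in one row}. Let $(i,j)$ and $(i^*,j^*)$ be maximal. Say that $i^*$ is $b$ steps after $i$ on $c$, with $0\le b<s$, and $j^*$ is $b'$ steps after $j$ on $c'$. Let $y^1$ realize $R_{ij}$ and then follow $c'$ for $b'$ steps. Let $y^2$ follow $c$ for $b$ steps and then realize $R_{i^*j^*}$. Both paths go from $i$ to $j^*$, and by \eqref{scale},
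\[
W(y^1)/W(y^2)=\mu'^{\,b'}/\mu^b .
\]
Let $n^1,n^2$ count the transitions of $y^1,y^2$. Raising the last identity to the power $kk'$ and using \eqref{mu}, we find that $p^n\in\Xi$ for the circulation
\[
n=kk'(n^1-n^2)+k'b|u|1_\gamma-kb'|u'|1_{\gamma'} .
\]
So $n=0$. Some edge of $\gamma$ is not in $\gamma'$, and on this edge $n=0$ shows that $k$ divides $b|u|$. By \eqref{length}, $s$ divides $b$. Hence $b=0$, which proves the claim.

Let $i$ be that row, and consider the word
\[
\tilde u=(u^Nwu'^N)\,u'^{\,a'}\,(u'^Nw'u^N)\,u^a .
\]
Every entry $A(\tilde u)_{jk}h_k/h_j$ is at most $\beta=\mu^a\mu'^{\,a'}\max R\,\max R'$, and equality is possible only in row $i$. Choose $a'$ so that following $c'$ leads from the column of a maximal entry of $R$ to the row of a maximal entry of $R'$. Choose $a$ so that following $c$ leads from the column of that entry back to $i$. Then $A(\tilde u)_{ii}=\beta$, and the loop at $i$ is the only critical cycle. \qed

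\subsection{Proofs of Lemmas \ref{lines}, \ref{local} and \ref{cut}}\label{pf:lines}

\subsubsection{The number of lines}
The hidden path $Y$ is almost surely admissible. So geodesics exist on every $[-n,n]$, and a line exists by compactness. The restriction of a line to $[-n,n]$ is determined by its two endpoints, so there are at most $K^2$ lines.

By \eqref{twice}, the times at which two lines agree form an interval. The finite endpoints of these intervals, over all pairs of lines, form a finite stationary random subset of $\Z$. Such a set is almost surely empty. So each interval is empty or equal to $\Z$, and different lines never meet. Their number is at most $K$, and it is constant by ergodicity. \qed

\subsubsection{Lines are determined locally}
Give an admissible path on $[s,t]$ the {\em value}
\[
\sum_{r=s}^{t-1}\Bigl(\log\bigl(f_{y_r}(X_r)p_{y_ry_{r+1}}\bigr),\,-y_rK^r\Bigr)\in\mathbb{R}^2 ,
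\]
and order $\mathbb{R}^2$ lexicographically. Values add under concatenation, and comparisons between sums of values are unaffected by a time shift. A geodesic is the unique path of maximal value between its endpoints.

A {\em family} on $[s,t]$ consists of $d$ admissible paths whose initial states exhaust $D_s$ and whose terminal states exhaust $D_t$. It suffices to show that the lines almost surely form the unique family of maximal total value.

Suppose that for some $s<t$ this fails with positive probability. By ergodicity, there are $d!$ disjoint intervals, each carrying a different family whose total value is at least that of the lines. Each such family defines a permutation of the lines, sending the line on which a path starts to the line on which it ends. Compose these permutations in time order. Two of the $d!+1$ partial products coincide, so a nonempty run of consecutive permutations has product equal to the identity.

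Substitute the alternative families on the intervals of this run. We obtain $d$ paths, each starting and ending on the same line, whose total value is at least that of the lines. Each line is the unique maximizer between its endpoints. So the new paths are the lines themselves, a contradiction. \qed

\subsubsection{The forcing block}
Let $D^{(m)}$ be the set of states at time 0 of the geodesics on $[-m,m]$. These sets decrease with $m$, and by compactness their intersection is $D_0$. Hence $\P(D^{(m)}=D)>0$ for some $m$ and some $D$ with $|D|=d$.

The set $D^{(m)}$ is determined by the zero coordinates of each $f(x_t)$ and by the signs of $\log W(y)-\log W(y')$ over pairs of admissible paths. Fix these data so that they give $D^{(m)}=D$ and hold on a non-null set. The differences are the coordinates of a sum $\sum_t\xi_t(x_t)$, whose terms are independent under the normalized product measure. We show that the signs are constant on a non-null product set.

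Let $\xi'_t$ be the projection of $\xi_t$ on the coordinates whose sign is zero. Given the other terms, the equation $\sum_t\xi'_t=0$ prescribes the value of $\xi'_t$. So almost everywhere on this event, each $\xi'_t$ is at an atom of its law. There are countably many atoms, so we can fix all the $\xi'_t$ and still have a non-null set. The remaining conditions are strict inequalities. They define an open set of values $(\xi_t)$, which is a countable union of products of balls. One of these products gives a non-null set $B_{-m}\times\cdots\times B_{m-1}$ as required.

Let $q$ be a path admissible over these words, and put $B_m=\{f_{q_m}>0\}$. Finally, shrink each $B_t$ to a non-null cell of the partition generated by $B_{-m},\ldots,B_m$. \qed

\subsection{Proof of Theorem \ref{general}}\label{pf:general}
At each $\tau_k\le n-m$, the geodesic $v^n$ is in $D$, and so it is on exactly one line. Let $J_{n,\varphi}$ run from the earliest to the latest such time at which $v^n$ is on $\Gamma^\varphi$. By \eqref{twice}, $v^n=\Gamma^\varphi$ on $J_{n,\varphi}$. Since lines never meet, the intervals are disjoint. Their complement consists of an initial piece, a final piece, and at most $d-1$ gaps between consecutive $\tau_k$. The exponential tails and the Borel--Cantelli lemma give (i).

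If $S_n/n\to a\in\mathbb{R}$, then $\max_{r\le n}|S_r-ra|=o(n)$. Apply this to the sums in \eqref{lln}, and to the sums of $\max_l|g(X_t,l)|$ for the leftover pieces. This gives (iii).

For (ii), let $\kappa^C_\varphi$ be defined like $\kappa_\varphi$, with the logarithm of each factor truncated below at $-C$. Then $\kappa_\varphi^C\downarrow\kappa_\varphi$ as $C\to\infty$. All factors are at most 1, so the log-likelihood of $v^n$ is at most
\[
\sum_\varphi|J_{n,\varphi}|\,\kappa^C_\varphi+o(n).
\]
It is at least the log-likelihood of $Y_{1\ldots n}$, whose growth rate is finite because $\int f_i|\log f_i|\,d\lambda<\infty$. So $\kappa=\max_\varphi\kappa_\varphi$ is finite. Comparison with a dominant line shows that the log-likelihood of $v^n$ is also at least $n\kappa+o(n)$. Letting $n\to\infty$ and then $C\to\infty$ proves (ii).

If $d=1$ and $\tau_k\le n-m$, then $v^n$ equals the line on $[\tau_0,\tau_k]$. On $[1,\tau_0]$ it is the first most likely path ending in the single state of $D$, which does not depend on $n$. Together with \S\ref{sec:reg}, this gives (iv). \qed

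\subsection{Proof of Theorem \ref{main}}\label{pf:main}
Let $u$, $c$, $\mu$, $h$ and $\vartheta$ be as in (U) and \eqref{scale}. In this proof a {\em maximizer} is a path of maximal scaled weight, with both endpoints free.

\subsubsection{Connectors}\label{connectors}
We first show that {\em for any states $\alpha,\beta$ of $c$, there is a non-null set of words over which the first maximizer ending at $\beta$ exists and starts at $\alpha$.} Exact powers of $u$ would do this, but they may form a null set, and perturbing them can break ties.

Let $\mathcal{N}_\varepsilon$ be the non-null set of words $x$ of length $|u|$ for which each $A(x)_{ij}h_j/(\mu h_i)$ is within $\varepsilon$ of its value at $u$. Fix $\varepsilon_0$ with $1-\varepsilon_0>\vartheta+\varepsilon_0$, and write $\mathcal{N}=\mathcal{N}_{\varepsilon_0}$. For $e\in\mathcal{N}^n$, let $T(e)$ be the set of pairs of endpoints of the maximizers over $e$. Then $T(e)\subset c\times c$, because an initial or final stretch off $c$ is improved by following $c$.

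Consider the smallest value that $|T(e)|$ takes on a non-null subset of some $\mathcal{N}^n$, $n\ge1$. Choose a non-null set $E$ of words attaining it, on which
\begin{itemize}
\item $T(e)$ is a fixed set $T$;
\item for a fixed $(\alpha_0,\beta_0)\in T$, the first maximizer ending at $\beta_0$ starts at $\alpha_0$;
\item every other path than a maximizer has scaled weight at most $1-\eta$ times the maximum, for a fixed $\eta>0$.
\end{itemize}
Say that $\alpha_0$ is $a$ steps after $\alpha$ on $c$, and $\beta$ is $b$ steps after $\beta_0$. Choose $\varepsilon\le\varepsilon_0$ so small that
\[
(1-\varepsilon)^{a+b}>\max(1-\eta,\vartheta+\varepsilon_0)\,(1+\varepsilon)^{a+b}.
\]
For $x^-\in\mathcal{N}_\varepsilon^a$, $e\in E$ and $x^+\in\mathcal{N}_\varepsilon^b$, every maximizer over $x^-ex^+$ then restricts to a maximizer over $e$ and follows $c$ in the added blocks. So $T(x^-ex^+)$ is contained in the corresponding shift of $T$. By minimality, it equals that shift for almost all such words. For those words, every maximizer over $e$ extends to a maximizer over $x^-ex^+$. Hence the first maximizer ending at $\beta$ extends the first maximizer over $e$ ending at $\beta_0$, and it starts at $\alpha$.

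\subsubsection{Blocks}
Take $z,z'$ as in (R) and $b\in B$. Let $w$ connect a state of $J$ to $q_{-m}$, and let $w'$ connect a successor of $q_m$ to a state of $I$. Call $zwbw'z'$ a {\em core}, and call the middle position of $b$ its {\em centre}.

Every admissible path over a core starts in $I$ and ends in $J$. By (R), we can change it inside $z$ and $z'$ so that it has any prescribed endpoints in $I\times J$. Thus, for any endpoints in $I\times J$:
\begin{enumerate}[(1)]
\item some admissible path over the core equals $q$ over $b$;
\item for almost every core and every $\varphi\in D$, some admissible path is in $\varphi$ at the centre.
\end{enumerate}
Statement (2) follows from (1), because at a marked time the lines occupy all of $D$.

Extend the core on the left by a word connecting $c$ to $I$, and on the right by a word connecting $J$ to $c$. Then add on each side a flank close to $u^N$. Call the result a {\em block}. For each nonempty $D'\subset D$, let $\omega(D')$ be the first maximizer among the paths over the block that are in $D'$ at the centre. Let $\omega^*$ be the first maximizer among all paths over the block.

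By (2), Lemma \ref{flank} and Fubini's theorem, for some $N$ there is a non-null set of blocks on which all these paths start and end on $c$. Pass to a non-null subset $\mathcal{V}$ on which they do not depend on the block. The path $\omega^*$ is a geodesic, so its state $\psi$ at the centre belongs to $D$.

\subsubsection{Equality of the limit measures}
Suppose the measures $\nu_\varphi$ are not all equal. Then $D'=\{\varphi\in D:\nu_\varphi\neq\nu_\psi\}$ is nonempty. Let $\omega'=\omega(D')$, and let $\varphi'$ be its state at the centre.

Concatenate $2d+1$ blocks from $\mathcal{V}$, with connectors from \S\ref{connectors} between them. Let $\omega$ be the path that equals $\omega'$ on the odd blocks and $\omega^*$ on the even blocks. Choose each connector so that its distinguished maximizer joins the two neighbouring pieces, and use that maximizer as the piece of $\omega$. These concatenations form a non-null set of words.

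Let $\mathcal{C}$ be the class of paths that are in $D'$ at all odd centres and end in the same state as $\omega$. Each piece of $\omega$ has maximal scaled weight under the constraint on that piece. So $\omega$ has maximal scaled weight in $\mathcal{C}$, and any other such path is also maximal on every piece. On the last piece where the two paths differ, they have the same terminal state, and there $\omega$ comes first. Therefore
\begin{equation}\label{best}
\omega\text{ is the first path of maximal scaled weight in }\mathcal{C}.
\end{equation}

By (1), we can modify $\omega$ inside each core to get an admissible path that equals $q$ over every $b$. Hence, with positive probability, $X$ shows one of our concatenations and all $2d+1$ centres are marked.

On this event, a line passes through $\varphi'$ at each of the $d+1$ odd centres. There are only $d$ lines, so some line $\Gamma$ does so at two of them. By \eqref{type}, $\Gamma$ is in $D'$ at every centre. In particular, it differs from $\omega$ at the even centres. Replace $\omega$ by $\Gamma$ between those two odd centres. The new path is in $\mathcal{C}$, has the same endpoints as $\omega$, and differs from it. Since $\Gamma$ is a geodesic, the new path either has larger weight, or has equal weight and precedes $\omega$. This contradicts \eqref{best}.

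\subsubsection{Conclusion}
All the $\nu_\varphi$ are thus equal to one measure $\nu$, and Theorem \ref{general}(iii) gives the convergence of the averages. Averaging \eqref{nu} over $\varphi\in D$ and conditioning on the state $l$ gives \eqref{Q}. A separable metric space has a countable convergence-determining class of bounded continuous functions, so $\hat P^n_l\Rightarrow Q_l$ almost surely. Finally, under (R) and (U$_1$), strong barriers occur almost surely by Theorem \ref{barrier} and ergodicity. All lines meet at a strong barrier, so $d=1$ by Lemma \ref{lines}. \qed

\end{document}
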